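# A short proof of observability for periodic Schrödinger equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Balc'h and Martin proved that the Schrödinger equation on $\mathbb R^2$ with a bounded periodic potential is observable, in any time, from any periodic set of positive measure. We give a short elementary proof of their theorem, including its uniformity in the potential and the Floquet parameter. The Dyson series and the Riemann–Lebesgue lemma determine the observability Gramian modulo compact operators. A count of lattice points in shells of unit width handles rough coefficients. With one more estimate, the proof also covers $L^2$ potentials and measurable sets of times.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, and identify functions on $\mathbb T^2$ with periodic functions on $\mathbb R^2$. As in [LM], potentials are real-valued. For $\theta\in[0,1]^2$, let
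$$H_\theta=-\Delta+2i\theta\cdot\nabla+|\theta|^2\quad\text{on }L^2(\mathbb T^2).$$

**Theorem 1** (Le Balc'h–Martin [LM, Theorems 1.2 and 1.4]). *Let $T>0$, let $b\in L^1(\mathbb T^2)$ be nonnegative and nonzero, and let $\mathcal K\subset L^\infty(\mathbb T^2)$ be a compact set of potentials. There is a constant $C$ such that, for all $V\in\mathcal K$,*
$$\|u_0\|_{L^2(\mathbb R^2)}^2\le C\int_0^T\!\!\int_{\mathbb R^2}b\,\big|e^{-it(-\Delta+V)}u_0\big|^2\,dx\,dt\qquad(u_0\in L^2(\mathbb R^2)),\tag{1}$$
*and, for all $V\in\mathcal K$ and $\theta\in[0,1]^2$,*
$$\|f\|_{L^2(\mathbb T^2)}^2\le C\int_0^T\!\!\int_{\mathbb T^2}b\,\big|e^{-it(H_\theta+V)}f\big|^2\,dx\,dt\qquad(f\in L^2(\mathbb T^2)).\tag{2}$$

### Previous results

For $\theta=0$ and observation from an open set, (2) was proved

- for $V=0$ by Haraux [H] and Jaffard [J];
- for smooth $V$ by Burq and Zworski [BZ1];
- for Riemann integrable $V$, in all dimensions, by Anantharaman and Macià [AM];
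- for $V\in L^2$ by Bourgain, Burq and Zworski [BBZ].

Burq and Zworski [BZ2] treated measurable sets when $V=0$. For $V=0$ and periodic open sets, (1) is due to Täufer [T]; see also Wunsch [W].

The proof of Theorem 1 in [LM] is semiclassical and follows [BZ1, BBZ, BZ2]. Burq and Zhu [BZh] later gave a Fourier-analytic approach on tori of any dimension. It uses cluster decompositions near the discrete paraboloid, Bourgain spaces and induction over sublattices. On $\mathbb T^2$, with $\theta=0$, it gives observability from products of measurable sets of times and positions, for $V\in L^p$ with $p>2$. They leave $p=2$ open. The more recent papers [GK, LY] concern the free equation, with uniformly continuous weights or open sets. The only earlier proof of the full Theorem 1 that I know is the one in [LM].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–6. It replaces the steps of [LM] as follows.

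| In [LM] | Here |
|---|---|
| Arithmetic square function estimate, $L^{4/3}\to L^4$ resolvent bounds, $TT^*$ argument | A nonzero vector is a difference of two lattice points of a unit shell in at most two ways (Lemmas 1 and 2) |
| Pseudodifferential calculus, dyadic decomposition, defect measures, ergodicity, normal form | The Riemann–Lebesgue lemma, applied to each term of the Dyson series (Lemma 3) |
| One-dimensional Strichartz and observability theorems | The Fredholm alternative (Section 6, Step 1) |
| Varying $\theta$ and $V$ in each contradiction argument | Norm continuity of one operator (Section 6, Step 3) |

The cluster decompositions, Bourgain spaces and induction of [BZh] are not needed either. Beyond textbook analysis, the only input is unique continuation for eigenfunctions from sets of positive measure, which [LM] and [BZh] also use. The appendix gives a short proof of it.

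The method also gives a stronger statement, which appears to be new. It contains the case $p=2$ just mentioned. It is proved in Section 7 and is not used for Theorem 1.

**Theorem 2.** *Theorem 1 remains true if $\mathcal K$ is a compact set of potentials in $L^2(\mathbb T^2)$ and $[0,T]$ is replaced by any measurable set $J\subset\mathbb R$ of positive measure.*

Our lattice count uses the integrality of scalar products in $\mathbb Z^2$. We make no claim about the irrational tori treated in [BBZ, BZ2].

### Borrowed ideas

The Floquet reduction comes from [W, T, LM], and Lemma 1 adapts Zygmund's argument [Z]. Comparison with an operator of integer spectrum is a device familiar from Zoll surfaces [BGT]. Rough coefficients are approximated through an $L^4_xL^2_t$ bound in [BBZ, BZ2], and directional averages of the potential appear in [BZ1, AM]. Compactness–uniqueness arguments go back to [BLR], and holomorphic extension in time is used in [BZh]. Our sorting of the Dyson series imitates the separation of connected and disconnected terms in the HVZ theorem of $N$-body theory [RS, §XIII.5].

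## 2. Reductions and notation

Decreasing $T$ or $b$ only strengthens the theorem. We therefore assume $T\le1$ and, after replacing $b$ by $\min(b,1)$, that $b$ is bounded.

The Floquet transform
$$u_0\longmapsto f_\theta(x)=\sum_{k\in\mathbb Z^2}e^{i\theta\cdot(x+2\pi k)}u_0(x+2\pi k)$$
is, up to a constant factor, unitary from $L^2(\mathbb R^2)$ onto $L^2([0,1]^2;L^2(\mathbb T^2))$. It commutes with multiplication by periodic functions and turns $-\Delta$ into $H_\theta$ (see [RS, §XIII.16]). So (1) follows by applying (2) to $f_\theta$ and integrating in $\theta$.

From now on we work on $\mathbb T^2$, with its measure normalized to have mass one. We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm. The functions $e_n(x)=e^{in\cdot x}$, $n\in\mathbb Z^2$, form an orthonormal basis, and
$$H_\theta e_n=|n-\theta|^2e_n .$$

For a bounded real function $a$, define the self-adjoint *Gramian*
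$$G_\theta(V,a)=\int_0^T U(t)^*\,a\,U(t)\,dt,\qquad U(t)=e^{-it(H_\theta+V)}.$$
Operator integrals are taken in the strong sense. Inequality (2) says that $G_\theta(V,b)\ge C^{-1}I$.

Let $\mathcal P$ contain one vector from each pair $\pm p$ of primitive vectors of $\mathbb Z^2$. For $p\in\mathcal P$, put $p^\perp=(-p_2,p_1)$ and define the directional average
$$a_p=\frac1{2\pi}\int_0^{2\pi}a(\cdot+sp^\perp)\,ds=\sum_{k\in\mathbb Zp}\hat a(k)e_k .$$
Averaging preserves the mean and nonnegativity, and it does not increase the supremum norm. The sets $\mathbb Zp\setminus\{0\}$ partition $\mathbb Z^2\setminus\{0\}$, so
$$a=\hat a(0)+\sum_{p\in\mathcal P}\big(a_p-\hat a(0)\big)\quad\text{in }L^2.\tag{3}$$

## 3. Continuity in the coefficients

**Lemma 1.** *Let $\lambda\in\mathbb R$. If $\hat f$ is supported in*
$$\Sigma=\{n\in\mathbb Z^2:\lambda\le|n-\theta|^2<\lambda+1\},$$
*then $\|f\|_4^4\le3\|f\|^4$.*

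*Proof.* Put $q(n)=|n-\theta|^2$ and fix $k\in\mathbb Z^2\setminus\{0\}$. If $n$ and $n+k$ both lie in $\Sigma$, then
$$2k\cdot n+|k|^2-2k\cdot\theta=q(n+k)-q(n)\in(-1,1).$$
An open interval of length 2 contains at most one even integer. So $k\cdot n$ is determined, and all such $n$ lie on one line.

A line contains at most two points of $\Sigma$. Indeed, if three distinct points of $\Sigma$ satisfied $n=sn'+(1-s)n''$ with $0<s<1$, we would have
$$q(n)=sq(n')+(1-s)q(n'')-|n-n'|\,|n-n''|<(\lambda+1)-1=\lambda .$$

Thus the $k$-th Fourier coefficient $\sum_n\hat f(n+k)\overline{\hat f(n)}$ of $|f|^2$ has at most two nonzero terms. Its squared modulus is at most $2\sum_n|\hat f(n+k)|^2|\hat f(n)|^2$. Sum over $k\neq0$ and add the contribution $\|f\|^4$ of $k=0$. ∎

**Lemma 2.** *Let $\|V\|_\infty,\|\tilde V\|_\infty\le M$, and let $a$ be bounded and real. With a constant $C_M$ depending only on $M$,*
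$$\|G_\theta(V,a)\|\le C_M\|a\|_2,\qquad\|G_\theta(V,a)-G_\theta(\tilde V,a)\|\le2C_M\|a\|_\infty\|V-\tilde V\|_2 .$$

*Proof.* Let $N=\lfloor H_\theta\rfloor$, the Fourier multiplier with integer symbol $\lfloor|n-\theta|^2\rfloor$. Write $f=\sum_jf_j$ with $Nf_j=jf_j$. Parseval's identity in $t$, Cauchy–Schwarz in $x$ and Lemma 1 give
$$\int_0^{2\pi}\!\!\int|a|\,|e^{-itN}f|^2\,dx\,dt=2\pi\sum_j\int|a|\,|f_j|^2\,dx\le2\pi\sqrt3\,\|a\|_2\|f\|^2 .$$
The operator $R=H_\theta+V-N$ has norm at most $M+1$, and Duhamel's formula reads
$$U(t)f=e^{-itN}f-i\int_0^te^{-itN}\big(e^{isN}RU(s)f\big)\,ds .$$
The vector in parentheses has norm at most $(M+1)\|f\|$. Since $T\le1$, Minkowski's inequality gives
$$\int_0^T\!\!\int|a|\,|U(t)f|^2\,dx\,dt\le C_M\|a\|_2\|f\|^2,\tag{4}$$
with $C_M=2\pi\sqrt3\,(M+2)^2$. This proves the first bound.

Let $\tilde U$ be the group with potential $\tilde V$. For $f,g\in H^2$, differentiation in $t$ gives
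$$\langle U(t)f,\tilde U(t)g\rangle-\langle f,g\rangle=-i\int_0^t\big\langle(V-\tilde V)U(s)f,\tilde U(s)g\big\rangle\,ds .$$
Apply Cauchy–Schwarz, and then (4) to both groups with weight $|V-\tilde V|$. For $0\le t\le T$ we obtain
$$\|U(t)-\tilde U(t)\|=\|\tilde U(t)^*U(t)-I\|\le C_M\|V-\tilde V\|_2 .$$
This proves the second bound. ∎

## 4. The Dyson series

Fix $p\in\mathcal P$. Let $\Pi_L$ be the orthogonal projection onto the frequencies in the strip $|p\cdot n|\le L$. For $r\in\mathbb Z$, let $X_r$ be the closed span of the $e_n$ with $p^\perp\cdot n=r$.

**Lemma 3.** *Let $V$ and $a$ be bounded and real.*

*(i) The map $\theta\mapsto G_\theta(V,a)$ is norm continuous.*

*(ii) $G_\theta\big(V,a_p-\hat a(0)\big)(I-\Pi_L)\to0$ in norm as $L\to\infty$.*

*(iii) $\big(G_\theta(V,a)-G_\theta(V_p,a_p)\big)\Pi_L$ is compact for every $L$.*

*(iv) $G_\theta(V_p,a_p)$ preserves each $X_r$ and commutes with multiplication by $e_{p^\perp}$.*

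*Proof.* The Fejér means of $V$ and $a$ are real, uniformly bounded and convergent in $L^2$. Taking Fejér means commutes with directional averaging and preserves the mean. By Lemma 2, all the corresponding Gramians converge in norm, uniformly in $\theta$. Properties (i)–(iv) survive such limits. We may therefore assume that $V$ and $a$ are trigonometric polynomials.

For a bounded operator $X$, write $\tau_tX=e^{itH_\theta}Xe^{-itH_\theta}$. The unitary operators $\Omega(t)=e^{itH_\theta}U(t)$ satisfy $\Omega'(t)=-i(\tau_tV)\Omega(t)$ strongly. Hence
$$\Omega(t)^*X\Omega(t)=X+i\int_0^t\Omega(s)^*[\tau_sV,X]\,\Omega(s)\,ds .$$
Apply this repeatedly to $U(t_0)^*aU(t_0)=\Omega(t_0)^*(\tau_{t_0}a)\Omega(t_0)$ and integrate in $t_0$. This gives the Dyson series
$$G_\theta(V,a)=\sum_{m\ge0}i^m\int_{\Delta_m}\big[\tau_{t_m}V,\dots[\tau_{t_1}V,\tau_{t_0}a]\dots\big]\,dt_0\cdots dt_m,$$
where $\Delta_m=\{0<t_m<\dots<t_0<T\}$. The remainder after $m$ steps has norm at most $\|a\|_\infty(2\|V\|_\infty)^m/(m+1)!$, which tends to zero.

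Expanding $a$ and $V$ in Fourier series, we get
$$G_\theta(V,a)=\sum_{m\ge0}\ \sum_{\mathbf k=(k_0,\dots,k_m)}\hat a(k_0)\hat V(k_1)\cdots\hat V(k_m)\,S_{\mathbf k},\tag{5}$$
where
$$S_{\mathbf k}=i^m\int_{\Delta_m}\big[\tau_{t_m}e_{k_m},\dots[\tau_{t_1}e_{k_1},\tau_{t_0}e_{k_0}]\dots\big]\,dt_0\cdots dt_m .$$
Since $\|S_{\mathbf k}\|\le2^m/(m+1)!$, the series (5) converges absolutely in norm, uniformly in $\theta$. So we can argue term by term.

We have
$$(\tau_te_k)\,e_n=e^{it(|k|^2+2k\cdot(n-\theta))}e_{n+k}.$$
Consider a product of the operators $\tau_{t_j}e_{k_j}$, $0\le j\le m$, in any fixed order. It sends $e_n$ to
$$\exp\Big(2i\sum_jt_j\,k_j\cdot(n-\theta)\Big)\,e_{n+k_0+\dots+k_m},$$
multiplied by a unimodular function of $(t_0,\dots,t_m)$ that does not depend on $n$ or $\theta$. Consequently
$$S_{\mathbf k}e_n=F_{\mathbf k}\big(k_0\cdot(n-\theta),\dots,k_m\cdot(n-\theta)\big)\,e_{n+k_0+\dots+k_m},\tag{6}$$
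where $F_{\mathbf k}(y)=\int_{\Delta_m}\phi_{\mathbf k}(t)e^{2it\cdot y}\,dt$ and $\phi_{\mathbf k}$ is a bounded function independent of $n$ and $\theta$. By the Riemann–Lebesgue lemma, $F_{\mathbf k}$ is uniformly continuous on $\mathbb R^{m+1}$ and tends to zero at infinity.

Thus $S_{\mathbf k}$ is a weighted shift. Its norm is the supremum of the moduli of its weights, and it is compact if the weights tend to zero. The four claims now follow from (6).

(i) The weights are continuous in $\theta$, uniformly in $n$.

(ii) Only terms with $k_0\in\mathbb Zp\setminus\{0\}$ occur. Outside the strip, $|k_0\cdot(n-\theta)|\ge L-|k_0\cdot\theta|$. So the weights there tend to zero uniformly as $L\to\infty$.

(iii) The series for $G_\theta(V_p,a_p)$ consists exactly of those terms of (5) in which every $k_j$ lies in $\mathbb Zp$. In any other term, some $k_j$ is linearly independent of $p$. Then $|k_j\cdot n|\to\infty$ as $|n|\to\infty$ within the strip, so $S_{\mathbf k}\Pi_L$ is compact.

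(iv) If every $k_j$ lies in $\mathbb Zp$, the shift is parallel to $p$, and the weight is unchanged by $n\mapsto n+p^\perp$. ∎

## 5. Injectivity

We use the following classical fact, which goes back to [C, FG, R] and is proved in the appendix.

**Unique continuation.** *Let $W\in L^2(\mathbb T^2)$, and let $u\in H^2_{\rm loc}(\mathbb R^2)$ solve $\Delta u=Wu$. If $u$ vanishes on a set of positive measure, then $u=0$.*

**Lemma 4.** *If $V$ is bounded and $a$ is bounded, nonnegative and nonzero, then $G_\theta(V,a)$ is injective.*

*Proof.* Let $H=H_\theta+V$ and $E=\{a>0\}$. If $G_\theta(V,a)f=0$, then $1_EU(t)f=0$ for $0\le t\le T$.

Since $H$ is bounded below, $z\mapsto1_Ee^{-izH}f$ is holomorphic for $\operatorname{Im}z<0$ and continuous up to the real axis. It vanishes on a real interval, so it vanishes identically, by Schwarz reflection applied to its scalar components.

Since $H$ has compact resolvent, $f$ is the sum of its projections $f_\lambda$ onto the eigenspaces of $H$. Each
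$$f_\lambda=\lim_{S\to\infty}\frac1S\int_0^Se^{it\lambda}U(t)f\,dt$$
vanishes on $E$. The function $u=e^{-i\theta\cdot x}f_\lambda$ solves $\Delta u=(V-\lambda)u$ on $\mathbb R^2$, so it is zero by unique continuation. Hence $f=0$. ∎

## 6. Proof of Theorem 1

Fix $\theta$ and $V$. Put $\beta=T\hat b(0)>0$ and $G=G_\theta(V,b)$. For $p\in\mathcal P$, put
$$G_p=G_\theta(V_p,b_p),\qquad A_p=G_\theta\big(V_p,b_p-\hat b(0)\big),\qquad B_p=G_\theta\big(V,b_p-\hat b(0)\big).$$
Then $G_p=\beta I+A_p$. By (3) and Lemma 2,
$$G=\beta I+\sum_{p\in\mathcal P}B_p,\quad\text{with convergence in operator norm.}\tag{7}$$

**Step 1: each $G_p$ is invertible.** By Lemma 3(iv), $G_p$ is the orthogonal sum of its restrictions to the spaces $X_r$.

The line $p^\perp\cdot n=r$ has finitely many lattice points in each strip $|p\cdot n|\le L$. So $\Pi_L$ has finite rank on $X_r$, and Lemma 3(ii) shows that $A_p$ is compact on $X_r$. By Lemma 4, applied to $V_p$ and $b_p$, the operator $G_p=\beta I+A_p$ is injective. By the Fredholm alternative, it is invertible on each $X_r$.

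Multiplication by $e_{p^\perp}$ maps $X_r$ unitarily onto $X_{r+|p|^2}$ and commutes with $G_p$. Up to unitary equivalence there are therefore only finitely many restrictions. Hence $G_p$ is invertible on $L^2$.

**Step 2: $G$ is invertible.** Suppose not. Since $G$ is self-adjoint, there are unit vectors $f_j$ with $Gf_j\to0$. Every weak limit point of $(f_j)$ lies in $\ker G$, which is zero by Lemma 4. Thus $f_j\rightharpoonup0$.

Fix $p$. By Lemma 3(ii), the following limits hold in norm:
$$B_p-A_p=\lim_{L\to\infty}(B_p-A_p)\Pi_L,\qquad A_p(G-G_p)=\lim_{L\to\infty}A_p\Pi_L(G-G_p).$$
Both operators are compact. For the first, apply Lemma 3(iii) with $a=b_p-\hat b(0)$. For the second, apply it with $a=b$ and take adjoints.

Since $A_p$ commutes with $G_p$, it follows that
$$G_pA_pf_j=A_pGf_j-A_p(G-G_p)f_j\longrightarrow0 .$$
Step 1 gives $A_pf_j\to0$. Since $B_p-A_p$ is compact, also $B_pf_j\to0$.

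This holds for every $p$, and the series (7) converges in norm. Therefore
$$\beta f_j=Gf_j-\sum_pB_pf_j\longrightarrow0,$$
which contradicts $\|f_j\|=1$.

**Step 3: uniformity.** Since $G$ is nonnegative and invertible,
$$c(\theta,V)=\inf_{\|f\|=1}\langle G_\theta(V,b)f,f\rangle>0 .$$
By Lemma 3(i), $c$ is continuous in $\theta$. By Lemma 2, it is Lipschitz in $V\in\mathcal K$, uniformly in $\theta$. So $c$ is continuous on the compact set $[0,1]^2\times\mathcal K$ and has a positive minimum there. This proves (2), and hence (1). ∎

## 7. Complement: proof of Theorem 2

**Measurable sets of times.** By unitarity we may translate $J$. After shrinking it, we may assume $J\subset[0,1]$. Take $T=1$, define the Gramians by integrating over $J$, and put $\beta=|J|\hat b(0)$.

Lemma 2 is unchanged. In Lemma 3, the function $\phi_{\mathbf k}$ acquires the factor $1_J(t_0)$ and remains bounded.

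In Lemma 4, choose $c$ with $H+c\ge0$. The scalar components of $1_Ee^{-iz(H+c)}f$ are then bounded and holomorphic in the lower half-plane. By the theorem of F. and M. Riesz, such a function is zero if its boundary values vanish on a set of positive measure. This replaces Schwarz reflection, much as in [BZh].

**Square-integrable potentials.** A potential $V\in L^2(\mathbb T^2)$ is $\Delta$-bounded with relative bound zero, both on $\mathbb T^2$ and on $\mathbb R^2$ (see [RS, §XIII.16]). So the operators are self-adjoint on $H^2$ and bounded below, and $H=H_\theta+V$ has compact resolvent. The Floquet reduction and the proof of Lemma 4 therefore still apply.

It suffices to prove (4) with a constant uniform in $\theta$ and in $V\in\mathcal K$, for every compact $\mathcal K\subset L^2$. Lemma 2 then follows on $\mathcal K$ as before. So does Lemma 3, because the Fejér means of a potential, together with their limit, form a compact subset of $L^2$. Section 6 then applies verbatim.

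Repeat the count of Lemma 1 for the shell $\lambda\le q(n)<\lambda+\rho$, where $\rho\ge1$. The integer $k\cdot n$ now takes at most $\rho+1$ values. Any line meets the annulus $\lambda\le q<\lambda+\rho$ in a union of at most two segments, each of length at most $\sqrt\rho$. So it contains at most $2(\sqrt\rho+1)$ points of the shell. Each $k\ne0$ thus has at most $8\rho^{3/2}$ representations as a difference. For $\hat f$ supported in the shell, this gives
$$\|f\|_4\le\sqrt3\,\rho^{3/8}\|f\| .$$

We continue with a dyadic sum and a splitting of $V$, as in [BBZ, §2]. Let $Q=(1+|H_\theta-\lambda|)^{1/2}$. Decompose $f\in H^2$ according to $2^j\le1+|q(n)-\lambda|<2^{j+1}$, $j\ge0$. Since $\sum_j2^{3j/8-j/2}<\infty$, we obtain
$$\|f\|_4\le C_0\|Qf\|$$
with an absolute constant $C_0$.

By compactness, there is $M$ such that every $V\in\mathcal K$ splits as $V_1+V_2$, with $\|V_1\|_\infty\le M$ and $\|V_2\|_2\le1/(2C_0^2)$. Let $f$ lie in the spectral subspace of $H$ for $[\lambda,\lambda+1)$, and put $g=\operatorname{sgn}(H_\theta-\lambda)f$. Then $\|g\|\le\|f\|$ and $\|Qg\|\le\|Qf\|$, so
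$$\begin{aligned}\|Qf\|^2&=\|f\|^2+\langle(H-\lambda)f,g\rangle-\langle Vf,g\rangle\\&\le(2+M)\|f\|^2+\|V_2\|_2\|f\|_4\|g\|_4\\&\le(2+M)\|f\|^2+\tfrac12\|Qf\|^2 .\end{aligned}$$
Hence $\|f\|_4\le C_{\mathcal K}\|f\|$ on every unit spectral window of $H$. The proof of (4) now applies with $N=\lfloor H\rfloor$ and $R=H-N$, for which $\|R\|\le1$. ∎

## Appendix: proof of unique continuation

We follow the classical scheme of [FG] and [C]. The function $u$ is continuous, since $H^2_{\rm loc}\subset C^{1/2}_{\rm loc}$ in dimension two. Place the origin at a density point of $\{u=0\}$, and let $D_r$ be the open disc of radius $r$ centered there.

*The function $u$ vanishes to infinite order at the origin.* Put $m(r)=\sup_{D_r}|u|$ and $u_r(x)=u(rx)$. Then
$$\|\Delta u_r\|_{L^2(D_2)}\le r\|W\|_{L^2(D_{2r})}\,m(2r).$$
The interior $H^2$ estimate gives $\|u_r\|_{C^{1/2}(D_1)}\le Cm(2r)$ for $r\le1$. By density, every point of $D_1$ lies within distance $\delta(r)$ of a zero of $u_r$ in $D_1$, where $\delta(r)\to0$ as $r\to0$. Hence $m(r)\le C\delta(r)^{1/2}m(2r)$. Iterating gives $m(r)=O(r^j)$ for every $j$.

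*A Carleman estimate.* Let $v=\chi u$, where $\chi\in C_c^\infty(D_{2r})$ equals 1 on $D_r$. Then $\Delta v=Wv+h$, with $h\in L^2$ supported in $r\le|x|\le2r$.

For $\gamma\in\mathbb N+\frac12$, use the coordinates $x=e^s(\cos\varphi,\sin\varphi)$, and put $w=|x|^{-\gamma}v$ and $g=|x|^{2-\gamma}\Delta v$. By the infinite-order vanishing, $w$ is bounded and $w,g\in L^2(ds\,d\varphi)$. They satisfy
$$\big((\partial_s+\gamma)^2+\partial_\varphi^2\big)w=g .$$
For $(\sigma,k)\in\mathbb R\times\mathbb Z$, the symbol of this operator obeys
$$|(i\sigma+\gamma)^2-k^2|\ge\sigma^2+(\gamma-|k|)^2 .$$
Its reciprocal therefore has squared $L^2(\mathbb R\times\mathbb Z)$ norm at most $\frac\pi2\sum_k\big|\gamma-|k|\big|^{-3}$, which is bounded independently of $\gamma$. Fourier inversion and Cauchy–Schwarz give, with an absolute constant $C_1$,
$$\|w\|_\infty\le C_1\|g\|_{L^2(ds\,d\varphi)}=C_1\big\||x|^{1-\gamma}\Delta v\big\|_{L^2(\mathbb R^2)}\le2C_1r\Big(\|W\|_{L^2(D_{2r})}\|w\|_\infty+r^{-\gamma}\|h\|_{L^2}\Big).$$

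*Conclusion.* Choose $r$ so small that $2C_1r\|W\|_{L^2(D_{2r})}\le\frac12$. Since $W$ is periodic, one value of $r$ works for all centers. Absorbing the first term gives $|u(x)|\le C(|x|/r)^\gamma$ on $D_r$, with $C$ independent of $\gamma$. Letting $\gamma\to\infty$ shows that $u=0$ on $D_r$.

Every point of $D_r$ is now a density point of $\{u=0\}$. Repeating the argument with the same $r$ gives $u=0$ on $\mathbb R^2$. ∎
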